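\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Arm}{\mathcal{A}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\taumix}{\tau_{\rm mix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ \ }

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{Claim}[dfn]{Claim}

\begin{document}

\title{A Short Proof of Optimal Mixing for\\ Random-Cluster Dynamics in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Blanca and Sinclair proved that the Glauber dynamics of the random-cluster model on an $n\times n$ box of $\Z^2$ mixes in $\Theta(n^2\log n)$ steps for all $q\ge1$ and $p\ne p_c(q)$, under free or wired boundary conditions. We give a short proof of this theorem. Apart from textbook facts, it uses only the location and sharpness of the phase transition. Earlier proofs also need exponential decay of connectivities along a wired boundary, which they take from a substantial theorem of Alexander. We show that a stretched-exponential bound is enough, and we prove such a bound in half a page with the FKG inequality. The dynamical part of the proof is a compact form of the Martinelli--Olivieri recursion.
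\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$, $q\ge 1$ and a finite graph $G=(V,E)$, possibly with loops and parallel edges. A configuration of the {\it random-cluster model\/} on $G$ is a set $A\subseteq E$ of {\it open\/} edges, the other edges being {\it closed}. Its probability is
\begin{equation}\label{eq:rc}
\mu(A)=\mu_{G,p,q}(A)\;\propto\; p^{|A|}(1-p)^{|E\setminus A|}q^{c(A)},
\end{equation}
with $c(A)$ counting the components of $(V,A)$. This model of Fortuin and Kasteleyn is bond percolation when $q=1$, and it encodes the Ising and Potts models when $q\ge2$ is an integer; the standard reference is~\cite{Grimmett}. Through the factor $q^{c(A)}$, an edge can feel the states of edges arbitrarily far away.

\head{The model on $\Z^2$}
We take $G$ to be the box $\Lambda_n=\{1,\dots,n\}^2$ with its nearest-neighbor edges, either as it stands ({\it free\/} boundary conditions) or with all its boundary vertices identified ({\it wired\/} boundary conditions). Beffara and Duminil-Copin~\cite{BDC} showed that the critical point on $\Z^2$ is $p_c(q)=\sqrt q/(1+\sqrt q)$, and that connection probabilities decay exponentially below it.

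\head{Glauber dynamics}
A step of the {\it Glauber dynamics\/} chooses a uniformly random edge and resamples its state from $\mu$, conditionally on the states of all other edges. This chain is reversible with respect to $\mu$. Its {\it mixing time\/} $\taumix$ is the first time at which, from every starting configuration, its law is within total variation distance $1/4$ of $\mu$.

\head{Results}
We give a new proof of the main theorem of Blanca and Sinclair~\cite{BS}.

\begin{thm}\label{thm:main}
Let $q\ge1$ and $p\in(0,1)$ with $p\ne p_c(q)$. Under free or wired boundary conditions, the Glauber dynamics on $\Lambda_n$ has $\taumix=\Theta(n^2\log n)$.
\end{thm}

\noindent
The implied constants depend only on $p$ and $q$. For $p<p_c(q)$ the proof allows any one subset of the boundary to be wired, so it also covers the side-homogeneous boundary conditions of~\cite{BS}.

The shortest previous route to the upper bound that we know is a theorem of Gheissari and Sinclair~\cite{GS}, which derives it from exponential strong spatial mixing. That hypothesis is easy to check in a sub-critical free box. The hard case is a sub-critical wired box, or equivalently a super-critical free box, where one must exclude long open paths that run along the wired boundary. For this case both \cite{BS} and \cite{GS} rely on Alexander's finite-volume theory~\cite{Alexander}. Our proof does without it. The only non-textbook input, besides the value of $p_c(q)$, is Theorem~\ref{thm:sharp} below, an equilibrium estimate for the {\it center\/} of a wired ball. The simplification has three parts.

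First, we ask for less spatial mixing. We only require that each edge lie in a set of $O(k^4)$ edges whose exterior influences it by at most $\e^{-k}$. In terms of a distance $r$, this is decay like $\exp(-\Omega(\sqrt r\,))$, yet it still gives the optimal mixing time. The condition mentions no geometry, so it passes unchanged to the planar dual.

Second, this weaker decay has an elementary proof. A sphere in the $\ell^1$ metric crosses the sides of the box diagonally, and so has boundedly many vertices at each distance from the boundary. By the FKG inequality, a thin annulus around such a sphere blocks all open paths with probability bounded below. A long path has to cross many of these annuli.

Third, a single coupling inequality supplies both the recursion for the dynamics and its starting point. We need none of the disagreement percolation, preliminary mixing bounds, continuous-time chains or comparisons of primal and dual dynamics that appear in~\cite{BS}.

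Section~\ref{sec:prelim} collects the facts we quote. Sections~\ref{sec:paths} and~\ref{sec:sm} prove spatial mixing for $p<p_c(q)$. The upper and lower bounds on the mixing time occupy Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:super} treats $p>p_c(q)$ and concludes.

\head{Related work}
The recursion in Section~\ref{sec:upper}, which squares the probability of a disagreement when time is doubled, is due to Martinelli and Olivieri~\cite{MO}. Harel and Spinka~\cite{HarelSpinka} extended it to monotone models of infinite range, on graphs of sub-exponential growth. Gheissari and Sinclair~\cite{GS} adapted it to boxes with a fixed boundary condition. Section~\ref{sec:upper} is a streamlined version of their argument under a weaker hypothesis.

The principle that a one-dimensional boundary cannot carry influence goes back to Martinelli, Olivieri and Schonmann~\cite{MOS}. It was established for the random-cluster model by Alexander~\cite{Alexander}, and again by Ott~\cite{Ott} through a coarse-grained exploration. These works give exponential bounds in far greater generality than our Lemma~\ref{lem:paths}; the contribution here is that this lemma suffices and is easy. The passage from connectivity to influence in Section~\ref{sec:sm} is a standard argument, and corresponds to the coupling in~\cite[Section~4]{BS}.

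The lower bound in~\cite{BS} adapts the method of Hayes and Sinclair~\cite{HayesSinclair}. Since then, Nestoridi~\cite{Nestoridi} has found a short proof for all monotone systems, generalizing a result of Ding and Peres~\cite{DingPeres}. Section~\ref{sec:lower} is her argument, with a coupling observation from~\cite{DingPeres} in place of one quoted lemma, and we claim no novelty for it. Boundary conditions with many wired classes, which we do not consider, are studied in~\cite{BGV}.

\section{Preliminaries}\label{sec:prelim}

Everything in this section other than Theorem~\ref{thm:sharp} and Definition~\ref{def:sm} is textbook material; see \cite[Chapters 3, 4 and 6]{Grimmett} and \cite{LP}.

\head{Boxes and boundary conditions}
Distances $d(\cdot,\cdot)$ in $\Z^2$ are always $\ell^1$ distances. Let $E_n$ be the edge set of $\Lambda_n$, so that $|E_n|=2n(n-1)$, and let $\partial\Lambda_n$ be the set of vertices with a coordinate in $\{1,n\}$. For $W\subseteq\partial\Lambda_n$, the graph $\Lambda_n^W$ is obtained by identifying the vertices of $W$; its edge set is still $E_n$. The free box is the case $W=\emptyset$, and the wired box is the case $W=\partial\Lambda_n$.

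\head{Monotonicity}
For $B\subseteq E$, let $\mu^1_B$ and $\mu^0_B$ denote $\mu$ conditioned on all edges outside $B$ being open and closed, respectively. Write $\preceq$ for stochastic domination. Since $q\ge1$, the following hold.
\begin{itemize}
\item[(M1)] Conditioning $\mu$ on the states of some edges gives the random-cluster measure on the graph in which the closed ones are deleted and the open ones contracted. Every such measure satisfies the FKG inequality: decreasing events are positively correlated.
\item[(M2)] Identifying vertices increases the measure stochastically. Also, $\mu^0_D\preceq\mu^0_B\preceq\mu^1_B$ whenever $D\subseteq B$.
\item[(M3)] Given the states of all other edges, an edge is open with probability $p$ if its endpoints are connected without it, and with probability $p/(p+q(1-p))\le p$ if they are not.
\end{itemize}

\head{Sharpness of the phase transition}
We use exponential decay in the form proved by Duminil-Copin, Raoufi and Tassion, whose paper also gives a short derivation of the value of $p_c(q)$.

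\begin{thm}[{\cite[Theorem 1.2]{DRT}}]\label{thm:sharp}
For $q\ge1$ and $p<p_c(q)$ there is $\lambda>0$ such that the following holds for every integer $r\ge1$. In the random-cluster model on the ball $\{y\in\Z^2:d(0,y)\le r\}$, with all vertices at distance $r$ from $0$ identified, an open path joins $0$ to those vertices with probability at most $\e^{-\lambda r}$.
\end{thm}

\head{Spatial mixing}
For $e\in B\subseteq E$, the {\it influence\/} on $e$ of the exterior of $B$ is
\[
\Delta(e,B):=\mu^1_B(e\text{ is open})-\mu^0_B(e\text{ is open})\;\ge\;0 .
\]

\begin{dfn}\label{def:sm}
Let $K\ge1$. The model on $G$ satisfies $\SM(K)$ if, for every $e\in E$ and every integer $k\ge1$, there is a set $B\subseteq E$ containing $e$ with $|B|\le Kk^4$ and $\Delta(e,B)\le \e^{-k}$.
\end{dfn}

\head{Planar duality}
Let $G$ be a connected plane graph with dual $G^*$, and let $e^*$ be the edge dual to $e$. Define $p^*$ by $p^*/(1-p^*)=q(1-p)/p$. If $A$ has law $\mu_{G,p,q}$, then $\{e^*:e\notin A\}$ has law $\mu_{G^*,p^*,q}$. Moreover, $p>p_c(q)$ if and only if $p^*<p_c(q)$.

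\head{The identity coupling}
An {\it update\/} is a pair $(e,u)$, with $e$ uniform in $E$ and $u$ independent and uniform in $[0,1]$. It makes $e$ open if $u$ is at most the probability in (M3), and closed otherwise. The {\it identity coupling\/} runs several copies of the dynamics with the same i.i.d.\ sequence of updates, independent of their starting configurations. By (M3), an update preserves inclusions between configurations, and an update with $u>p$ closes $e$ in every copy.

We write $X_t$ and $Y_t$ for the copies started from $X_0=E$ and $Y_0=\emptyset$. Every other copy stays between them, so $\taumix\le t$ whenever $\Pr[X_t\ne Y_t]\le 1/4$.

\section{Long open paths near the boundary}\label{sec:paths}

In this section and the next, $p<p_c(q)$ and $\mu$ is the measure on $\Lambda_n^W$, for an arbitrary $W\subseteq\partial\Lambda_n$. A {\it path\/} means a path in the lattice; it may not jump between different vertices of $W$.

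For $x\in\Lambda_n$ and an integer $r\ge1$, let $E(x,r)$ be the set of edges in $E_n$ with both endpoints within distance $r$ of $x$. Let $\Arm(x,r)$ be the event that an open path joins $x$ to a vertex at distance $r$ from $x$. This event is increasing and depends only on $E(x,r)$. Put $h(x):=d(x,\partial\Lambda_n)$, and decrease the constant $\lambda$ of Theorem~\ref{thm:sharp} so that $\e^{-\lambda}\ge1-(1-p)^4$. Then, for every configuration $\xi$ on $E_n\setminus E(x,r)$,
\begin{equation}\label{eq:arm}
\mu\big(\Arm(x,r)\,\big|\,\xi\big)\le \e^{-\lambda r}\qquad\text{if } 1\le r\le\max\{h(x),1\}.
\end{equation}
Indeed, if $r\le h(x)$, the ball of radius $r$ around $x$ lies in $\Lambda_n$, and within this ball $W$ and $\xi$ identify only vertices at distance exactly $r$ from $x$. So (M1), (M2) and Theorem~\ref{thm:sharp} apply. If instead $h(x)=0$ and $r=1$, then by (M3) all edges at $x$ are closed with conditional probability at least $(1-p)^4$.

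The next lemma has no restriction on the distance to the boundary. It involves the constant
\[
a:=\prod_{r\ge1}\big(1-\e^{-\lambda r}\big)^{16r^2},
\]
which is positive because $\sum_r r^2\e^{-\lambda r}<\infty$.

\begin{lem}\label{lem:paths}
Let $o\in\Lambda_n$, let $L\ge1$ be an integer, and put $R=3L^2$ and $B=E(o,R)$. Then
\[
\mu^1_B\big(\Arm(o,R)\big)\le(1-a)^L .
\]
\end{lem}

\begin{proof}
For $1\le j\le L$, define a sphere and an annulus around it by
\[
S_j:=\{x\in\Lambda_n: d(o,x)=2jL\},\qquad H_j:=\bigcup_{x\in S_j}E(x,L).
\]
Both endpoints of an edge in $H_j$ have distance from $o$ in $[(2j-1)L,(2j+1)L]$. Adjacent vertices are never equidistant from $o$, so $H_1,\dots,H_L$ are disjoint subsets of $B$.

Put $r(x):=\min\{L,\max\{h(x),1\}\}$, and let $\mathcal F_j$ be the event that $\Arm(x,r(x))$ fails for every $x\in S_j$. It depends only on $H_j$. An open path from $o$ to distance $R$ visits some $x\in S_j$, and it contains $o$, which is farther than $r(x)$ from $x$. Thus on $\Arm(o,R)$ none of $\mathcal F_1,\dots,\mathcal F_L$ occurs.

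We claim that, for each $r$, at most $16r^2$ vertices $x\in S_j$ have $r(x)=r$. For $r=L$ this holds because $|S_j|\le 8jL\le 8L^2$. For $r<L$, the condition $r(x)=r$ allows at most two values of $h(x)$. The vertices with a given value of $h$ lie on two horizontal and two vertical lines, and each such line meets the $\ell^1$ sphere $S_j$ at most twice. This leaves at most $16$ vertices, proving the claim.

Now let $\xi$ be any configuration on $E_n\setminus H_j$. By the FKG inequality for $\mu(\,\cdot\,|\,\xi)$, and by (\ref{eq:arm}) averaged over the edges of $H_j\setminus E(x,r(x))$,
\[
\mu(\mathcal F_j\,|\,\xi)\;\ge\;\prod_{x\in S_j}\big(1-\e^{-\lambda r(x)}\big)\;\ge\;a .
\]
Reveal $H_1,\dots,H_L$ in turn under $\mu^1_B$. Whatever has been seen so far, the next event $\mathcal F_j$ fails with probability at most $1-a$. Hence all of them fail with probability at most $(1-a)^L$.
\end{proof}

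\section{Spatial mixing in the sub-critical regime}\label{sec:sm}

We now turn the bound on paths into a bound on influence. This is where it matters that only one set of vertices is wired.

\begin{lem}\label{lem:sm}
For $q\ge1$ and $p<p_c(q)$ there is $K=K(p,q)$ such that the model on $\Lambda_n^W$ satisfies $\SM(K)$ for all $n$ and all $W\subseteq\partial\Lambda_n$.
\end{lem}

\begin{proof}
Given $e$ and $k$, let $o$ be an endpoint of $e$, and put $L=\lceil k/a\rceil$, $R=3L^2$ and $B=E(o,R)$. Then $|B|\le 4R^2=36L^4\le Kk^4$, where $K:=576\,a^{-4}$. Since $(1-a)^L\le \e^{-k}$, by Lemma~\ref{lem:paths} it suffices to show that
\begin{equation}\label{eq:influence}
\Delta(e,B)\le\mu^1_B\big(\Arm(o,R)\big).
\end{equation}

Sample $A$ from $\mu^1_B$. Let $C$ consist of the vertices at distance at least $R$ from $o$, together with all vertices joined to them by open paths. Let $D\subseteq B$ be the set of edges with no endpoint in $C$. If $e$ is open and $\Arm(o,R)$ fails, then $e\in D$.

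Condition on $C$ and on $A\setminus D$. This fixes the edges outside $D$ and reveals nothing else, because the event that $C$ equals a given set depends only on the edges touching that set. Every edge of $A\setminus D$ has both endpoints in $C$. So, in the graph $\Lambda_n^W$, the edge sets $A\setminus D$ and $D$ share at most one vertex, namely the one formed from $W$. It follows that $c(A)-c(A\cap D)$ does not depend on $A\cap D$. By (\ref{eq:rc}), the conditional law of $A\cap D$ is therefore $\mu^0_D$, and $\mu^0_D\preceq\mu^0_B$ by (M2). Hence
\[
\mu^1_B(e\in A)\;\le\;\mu^1_B\big(\Arm(o,R)\big)+\mu^1_B(e\in A\cap D)\;\le\;\mu^1_B\big(\Arm(o,R)\big)+\mu^0_B(e\text{ is open}),
\]
which is (\ref{eq:influence}).
\end{proof}

\section{Mixing time upper bound under spatial mixing}\label{sec:upper}

In this section and the next, $G$ is an arbitrary graph with $m\ge2$ edges, $p\in(0,1)$ and $q\ge1$.

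\begin{thm}\label{thm:upper}
If the model on $G$ satisfies $\SM(K)$, then $\taumix\le Cm\log m$ for a constant $C=C(K,p)$.
\end{thm}

\begin{proof}
Let $\rho(t):=\max_{e\in E}\Pr[e\in X_t\setminus Y_t]$. For $B\subseteq E$, let $T_B$ be the first time at which $X_t$ and $Y_t$ agree on $B$. The proof rests on one inequality, which is established at the end of the section.

\begin{Claim}\label{claim:key}
For all $e\in B\subseteq E$ and all integers $s,t\ge0$,
\[
\Pr[e\in X_{t+s}\setminus Y_{t+s}]\;\le\;\Delta(e,B)+\Pr[T_B>t]\,\rho(s).
\]
\end{Claim}

Put $\varepsilon_k:=k^{-5}\e^{-k}$, and fix an integer $k_0=k_0(K)\ge 1$ such that $k^5\e^{-k}+81K/k\le1/32$ for all $k\ge k_0$. We first show that
\begin{equation}\label{eq:double}
\rho(t)\le\varepsilon_k\quad\Longrightarrow\quad\rho(2t)\le\varepsilon_{2k}\qquad\text{for all }k\ge k_0 .
\end{equation}
For each $e$, choose $B\ni e$ with $|B|\le 81Kk^4$ and $\Delta(e,B)\le\e^{-3k}$. A union bound gives $\Pr[T_B>t]\le|B|\rho(t)$. So the claim with $s=t$ yields
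\[
\rho(2t)\;\le\;\e^{-3k}+81Kk^4\varepsilon_k^2\;=\;k^{-5}\e^{-2k}\big(k^5\e^{-k}+81K/k\big)\;\le\;\varepsilon_{2k}.
\]

To start the recursion, choose $B\ni e$ in the same way with $k=k_0$, and put $b:=|B|\le 81Kk_0^4$. Split the successive updates that hit $B$ into blocks of $b$ updates. The blocks are i.i.d., and each takes $m$ steps on average to complete. With probability at least $((1-p)/b)^b$, a block hits every edge of $B$ with $u>p$. After such a block, $B$ is entirely closed in both chains. By Wald's identity,
\[
\E[T_B]\le m\big(b/(1-p)\big)^b\le C_1m,\qquad C_1=C_1(K,p).
\]
Let $t_0:=\lceil 2C_1/\varepsilon_{k_0}\rceil\, m$. The claim with $s=0$ and Markov's inequality give
\[
\rho(t_0)\le \e^{-3k_0}+\varepsilon_{k_0}/2\le\varepsilon_{k_0}.
\]

Iterating (\ref{eq:double}), we get $\rho(2^jt_0)\le\varepsilon_{2^jk_0}\le\exp(-2^j)$ for all $j\ge0$. Take the least $j$ with $2^j\ge\log(4m)$. At time $t=2^jt_0$ we have $\Pr[X_t\ne Y_t]\le m\rho(t)\le1/4$, and so $\taumix\le 2t_0\log(4m)$.
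\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:key}]
By (M2) we can sample $Z^-_0\subseteq Z^+_0$ with laws $\mu^0_B$ and $\mu^1_B$. Let $Z^-_t$ and $Z^+_t$ use the same updates as $X_t$ and $Y_t$, but skip those outside $B$. Both chains are stationary and $Z^-_t\subseteq Z^+_t$, so $\Pr[e\in Z^+_t\setminus Z^-_t]=\Delta(e,B)$ for all $t$.

Outside $B$, the chain $Z^-$ is always closed and $Z^+$ is always open. Hence each of the inclusions
\[
Z^-\subseteq X,\qquad Y\subseteq Z^+,\qquad Z^-\subseteq Y,\qquad X\subseteq Z^+,
\]
once true, remains true forever. The first two hold at time $0$. At time $T_B$ the chains $X$ and $Y$ agree on $B$, so the first two imply the last two. Thus $Z^-\subseteq Y\subseteq X\subseteq Z^+$ from time $T_B$ on, and
\[
\Pr[e\in X_{t+s}\setminus Y_{t+s},\ T_B\le t]\le\Delta(e,B).
\]
The event $\{T_B>t\}$ is determined by the first $t$ updates. Given those updates, $X$ and $Y$ stay between two copies restarted at time $t$ from $E$ and $\emptyset$. So they disagree on $e$ at time $t+s$ with conditional probability at most $\rho(s)$. Adding the two cases proves the claim.
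\end{proof}

\section{Mixing time lower bound on general graphs}\label{sec:lower}

The lower bound needs no spatial mixing. As noted in the Introduction, the argument is Nestoridi's~\cite{Nestoridi}.

\begin{thm}\label{thm:lower}
On every graph with $m\ge2$ edges, $\taumix\ge\frac{m-1}{2}\log\frac m4$.
\end{thm}

\begin{proof}
Let $P$ be the transition matrix and $t=\taumix$. The laws $P^t(E,\cdot)$ and $P^t(\emptyset,\cdot)$ are within total variation distance $1/2$ of each other. By reversibility and the Cauchy--Schwarz inequality,
\[
\frac{P^{2t}(E,\emptyset)}{\mu(\emptyset)}=\sum_A\frac{P^t(E,A)\,P^t(\emptyset,A)}{\mu(A)}\ge\Big(\sum_A\min\{P^t(E,A),P^t(\emptyset,A)\}\Big)^2\ge\frac14 .
\]

Now run $X$ together with a copy $Z$ started from $\mu$, and let $N$ be the number of edges not chosen in the first $2t$ steps. If $X_{2t}=\emptyset$, then $N=0$ and $Z_{2t}=\emptyset$. Resampling any given edge preserves $\mu$, so $Z_{2t}$ has law $\mu$ even conditionally on the sequence of chosen edges. Therefore $P^{2t}(E,\emptyset)\le\mu(\emptyset)\Pr[N=0]$, and we conclude that $\Pr[N=0]\ge1/4$.

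Since $1-2/m\le(1-1/m)^2$, the events that two different edges are not chosen are negatively correlated. Thus $\mathrm{Var}(N)\le\E[N]$, and Chebyshev's inequality gives $\Pr[N=0]\le1/\E[N]$. Hence
\[
4\ge\E[N]=m(1-1/m)^{2t}\ge m\,\e^{-2t/(m-1)},
\]
which rearranges to the stated bound.
\end{proof}

\section{The super-critical regime}\label{sec:super}

It remains to transfer spatial mixing to $p>p_c(q)$. Duality is applied to the measure only, and not to the dynamics.

\begin{lem}\label{lem:super}
For $q\ge1$, $p>p_c(q)$ and $n\ge3$, the model on the free or wired box $\Lambda_n$ satisfies $\SM(K)$, where $K=K(p^*,q)$ is the constant of Lemma~\ref{lem:sm}.
\end{lem}

\begin{proof}
Duality exchanges open and closed edges. So $\Delta(e,B)$ for $(G,p)$ equals $\Delta(e^*,\{f^*:f\in B\})$ for $(G^*,p^*)$, and $\SM(K)$ holds for one model if and only if it holds for the other.

Adding or deleting loops does not affect $\SM(K)$ either. Indeed, the state of a loop is independent of all other edges and does not change their law. So a loop $e$ has $\Delta(e,\{e\})=0$, and loops play no part in the influence on any other edge.

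The planar dual of the free box $\Lambda_n$ is the wired box $\Lambda_{n+1}$ with its loops deleted. Likewise, the wired box $\Lambda_n$ with its loops deleted is dual to the free box $\Lambda_{n-1}$. Since $p^*<p_c(q)$, Lemma~\ref{lem:sm} applies to the dual model in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The box has $m=2n(n-1)$ edges. By Lemmas~\ref{lem:sm} and~\ref{lem:super}, for $p\ne p_c(q)$ and $n\ge3$ the model satisfies $\SM(K)$ with $K$ independent of $n$. Theorem~\ref{thm:upper} then gives $\taumix=O(n^2\log n)$, and Theorem~\ref{thm:lower} gives $\taumix=\Omega(n^2\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander}
K.~S. Alexander. Mixing properties and exponential decay for lattice systems in finite volumes. {\it Annals of Probability}, 32:441--487, 2004.

\bibitem{BDC}
V.~Beffara and H.~Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. {\it Probability Theory and Related Fields}, 153:511--542, 2012.

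\bibitem{BGV}
A.~Blanca, R.~Gheissari and E.~Vigoda. Random-cluster dynamics in $\Z^2$: rapid mixing with general boundary conditions. {\it Annals of Applied Probability}, 30:418--459, 2020.

\bibitem{BS}
A.~Blanca and A.~Sinclair. Random-cluster dynamics in $\Z^2$. {\it Probability Theory and Related Fields}, 168:821--847, 2017. arXiv:1510.06762.

\bibitem{DingPeres}
J.~Ding and Y.~Peres. Mixing time for the Ising model: a uniform lower bound for all graphs. arXiv:0909.5162, version with the appendix of 2013.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. {\it Annals of Mathematics}, 189:75--99, 2019. arXiv:1705.03104.

\bibitem{GS}
R.~Gheissari and A.~Sinclair. Spatial mixing and the random-cluster dynamics on lattices. {\it Random Structures \& Algorithms}, 64, 2024. arXiv:2207.11195.

\bibitem{Grimmett}
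G.~Grimmett. {\it The Random-Cluster Model}. Springer, 2006.

\bibitem{HarelSpinka}
M.~Harel and Y.~Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. {\it Electronic Journal of Probability}, 27, 2022. arXiv:1808.02333.

\bibitem{HayesSinclair}
T.~P. Hayes and A.~Sinclair. A general lower bound for mixing of single-site dynamics on graphs. {\it Annals of Applied Probability}, 17:931--952, 2007.

\bibitem{LP}
D.~A. Levin and Y.~Peres. {\it Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{MO}
F.~Martinelli and E.~Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. {\it Communications in Mathematical Physics}, 161:447--486, 1994.

\bibitem{MOS}
F.~Martinelli, E.~Olivieri and R.~H. Schonmann. For 2-D lattice spin systems weak mixing implies strong mixing. {\it Communications in Mathematical Physics}, 165:33--47, 1994.

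\bibitem{Nestoridi}
E.~Nestoridi. Optimal strong stationary times for random walks on the chambers of a hyperplane arrangement. {\it Probability Theory and Related Fields}, 174, 2019. arXiv:1706.00310.

\bibitem{Ott}
S.~Ott. A new perspective on the equivalence between weak and strong spatial mixing in two dimensions. arXiv:2502.04117, 2025.

\end{thebibliography}

\end{document}
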